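\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\Fp{{\bf F}_p}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\Om{\Omega}
\def\La{\Lambda}
\def\ra{\rightarrow}
\def\bA{\bar{A}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}

\title{Logarithmic forms and the Koszul property\\ of Milnor $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Milnor $K$-ring modulo $p$ of a separably closed, or pseudo-algebraically closed, field of characteristic $p$ is Koszul. We deduce Positselski's Koszulity conjecture for the inertia groups of all discrete valuations, including the wild ones.
\end{abstract}

\section{Introduction}

We fix a prime $p$. For a field $L$ we write
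$$k(L)=\bigoplus_{n\geq 0}K^M_n(L)/p$$
for its Milnor $K$-ring modulo $p$. The letter $F$ is reserved for a field of characteristic $p$, usually imperfect. Tensor products without a subscript are over $\Fp$.

A graded algebra $A$ with $A_0=\Fp$ is {\em Koszul} if the homology of its bar complex lies on the diagonal:
$$\Tor^A_s(\Fp,\Fp)_t=0\quad\mbox{for } s\neq t.$$
The cases $s=1,2$ say that $A$ has generators of degree one and relations of degree two. For $k(L)$ this is true by definition. The remaining cases concern all the higher syzygies among the Steinberg relations.

Positselski and Vishik \cite{PV} brought the Koszul property into Galois cohomology by showing that it would reduce the Milnor--Bloch--Kato conjecture to low degrees. That conjecture is now a theorem of Rost and Voevodsky, but the following stronger one \cite{Po1}, \cite{Po2} remains open.

\medskip
\noindent{\bf Koszulity conjecture.} {\em If $L$ contains a primitive $p$-th root of unity, then $H^*(L,\Fp)\simeq k(L)$ is Koszul.}
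\medskip

Positselski proved it for local and global fields \cite{Po3}. Min\'a\v{c}, Pasini, Quadrelli and T\^an proved it when the maximal pro-$p$ Galois group is of elementary type \cite{MPQT}. In those cases the cohomology above degree two comes from real places or from tame symbols. The conjecture would follow from formality of Galois cochains, but formality is false in general \cite{Po4}, \cite{MS}.

The same question arises for $k(F)$ in characteristic $p$. By the theorem of Geisser and Levine \cite{GL}, this ring is the whole motivic cohomology of $F$ with coefficients in $\Z/p$. Its Koszulity is therefore the $K(\pi,1)$ conjecture for mixed Tate motives over $F$ with these coefficients: motivic cohomology should be Yoneda Ext in the category of iterated extensions of the objects $\Z/p(n)$ (see \cite{Po2}). The question is trivial if $[F:F^p]\leq p$. It is not trivial for separably closed fields, because $k(F)$ injects into $k(F^{sep})$.

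Our results are as follows. Recall that a field is {\em pseudo-algebraically closed} (PAC) if every geometrically integral variety over it has a rational point.

\begin{thm}
Let $F$ be a field of characteristic $p$ satisfying one of the following conditions:

{\rm (a)} $F$ has no cyclic extension of degree $p$;

{\rm (b)} $F$ is PAC;

{\rm (c)} $p=2$ and $[F:F^2]\leq 4$.

\noindent Then $k(F)$ is Koszul. In cases {\rm (a)} and {\rm (b)}, the ideal $J$ of Steinberg relations in the exterior algebra $E=\La(F^{\times}/F^{\times p})$ has a linear resolution:
$$\Tor_s^{E}(\Fp,J)_t=0\quad\mbox{for } t\neq s+2.$$
\end{thm}

There is no restriction on $[F:F^p]$ in (a) or (b). The last assertion is the characteristic $p$ form of the module Koszulity property that Positselski related to Bogomolov's freeness conjecture \cite{Po1}.

\begin{cor}
For $F$ as in Theorem 1 and every $r\geq 1$, the bar complex of $K^M_*(F)/p^r$ over $\Z/p^r$ has homology only on the diagonal.
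\end{cor}

The second theorem shows that the question in characteristic $p$ is a special case of the original conjecture.

\begin{thm}
Let $K$ be a henselian discretely valued field of characteristic zero containing a primitive $p$-th root of unity. Suppose that its residue field $F$ has characteristic $p$. Then $H^*(K,\Fp)$ is Koszul if and only if $k(F)$ is Koszul.
\end{thm}

Every $F$ occurs here: adjoin a primitive $p$-th root of unity to the fraction field of a Cohen ring of $F$.

\begin{cor}
The Koszulity conjecture holds for the fields $K$ of Theorem 2 whose residue field satisfies {\rm (a)}, {\rm (b)} or {\rm (c)}. In particular, if $L$ is any field containing a primitive $p$-th root of unity and $I_v$ is the inertia group of any discrete valuation of $L$, then $H^*(I_v,\Fp)$ is Koszul.
\end{cor}

For example, the inertia group of the $p$-adic Gauss valuation on the field $\Q(\mu_p)(x_1,\ldots,x_d)$ has nonzero cohomology in every degree up to $d+1$, and the corollary applies for every $d$. Case (c) covers the completion of $\Q(x,y)$ at the $2$-adic Gauss valuation.

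The proof uses the theorem of Bloch, Gabber and Kato, which identifies $k(F)$ with the algebra of closed differential forms fixed by the Cartier operator. We insert the modules of all forms and of closed forms as coefficients in the diagonal part of the bar complex. With these coefficients the complex can be computed from a $p$-basis. What remains is the cokernel of the Artin--Schreier operator, and this is where the hypotheses on $F$ enter.

We do not prove the conjecture for all fields. For a general $F$, Proposition 3 expresses the obstruction in terms of that cokernel, and we have not been able to show that the obstruction vanishes.

\section{Review of Koszul algebras}

The material of this section is standard (\cite{Pr}, \cite{PP}, \cite{PV}). We give proofs because we need the statements one weight at a time, and without finiteness assumptions.

A {\em graded algebra} is an associative $\Fp$-algebra $A=\bigoplus_{n\geq 0}A_n$ with $A_0=\Fp$. A {\em module} is a left module graded by the non-negative integers. Put $A_+=\bigoplus_{n>0}A_n$. The bar complex of a module $M$ is
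$$B(A,M)=\bigoplus_{s\geq 0}A_+^{\otimes s}\otimes M,$$
with differential
\begin{align*}
[a_1|\cdots|a_s]\otimes x\ \mapsto\ &\sum_{i=1}^{s-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_s]\otimes x\\
&+(-1)^s[a_1|\cdots|a_{s-1}]\otimes a_sx .
\end{align*}
The sum $t$ of the degrees of the $a_i$ and of $x$ is the {\em weight}. The homology in length $s$ and weight $t$ is $\Tor_s^A(\Fp,M)_t$. We write $B(A)$ for $B(A,\Fp)$. We say that $A$ is {\em Koszul in weight $t$} if $\Tor^A_s(\Fp,\Fp)_t=0$ for all $s<t$.

Let $C_m(A)\subset A_1^{\otimes m}$ be the space of tensors killed by each of the $m-1$ maps that multiply two adjacent factors. Thus $C_m(A)=\Tor_m^A(\Fp,\Fp)_m$. Set $C(A)=\bigoplus_m C_m(A)$. The {\em Koszul complex} of $M$ is $C(A)\otimes M$, with the differential
$$\theta([a_1|\cdots|a_m]\otimes x)=[a_1|\cdots|a_{m-1}]\otimes a_mx .$$
Up to signs it is a subcomplex of $B(A,M)$. We place $C(A)\otimes M_j$ in cohomological degree $j$, and denote the cohomology by $H^j(A,M)$ and its part of weight $t$ by $H^j(A,M)_t$. A short exact sequence of modules gives a long exact sequence of these groups in each weight.

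\begin{lem}
{\rm (i)} Suppose that $M_j=0$ for $j<c$ and that $A$ is Koszul in weights $\leq t-c$. Then
$$H^j(A,M)_t\simeq\Tor^A_{t-j}(\Fp,M)_t .$$

{\rm (ii)} Suppose that $t\geq 1$ and that $A$ is Koszul in weights $<t$. Then $A$ is Koszul in weight $t$ if and only if $H^j(A,A)_t=0$ for all $j$.
\end{lem}

{\em Proof.} Filter the quotient complex $B(A,M)/(C(A)\otimes M)$ by the submodules $M_{\geq j}$. In weight $t$ the filtration is finite, with graded pieces
$$(B(A)/C(A))_{t-j}\otimes M_j .$$
The complex $(B(A)/C(A))_u$ is acyclic exactly when $A$ is Koszul in weight $u$. This proves (i). For (ii) take $M=A$. All the pieces with $j>0$ are acyclic, and so is $B(A,A)_t$. Hence $(C(A)\otimes A)_t$ is acyclic if and only if $(B(A)/C(A))_t$ is.

\begin{lem}
The groups $H^0(A,A)$ and $H^1(A,A)$ vanish in positive weight. Hence $A$ is Koszul if and only if $H^j(A,A)=0$ for all $j\geq 2$.
\end{lem}

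{\em Proof.} The map $\theta:C_{m+1}(A)\ra C_m(A)\otimes A_1$ is the inclusion. By the definition of $C_{m+1}(A)$, its image is the kernel of $\theta$ on $C_m(A)\otimes A_1$. The second assertion follows from Lemma 1(ii) by induction on the weight.

\bigskip

The exterior algebra $\La(X)$ of an $\Fp$-vector space $X$ is Koszul. This is immediate for $\dim X=1$, and follows in general from the K\"unneth formula and passage to the limit. The kernel of $X\otimes X\ra\La^2X$ is the space of symmetric tensors, also when $p=2$. Therefore
$$C_m(\La(X))=\Gamma^m(X),$$
the space of symmetric tensors of degree $m$.

\section{Algebraic prerequisites: shuffles and square-zero extensions}

The first result lets us compute with a smaller algebra of our choice.

\begin{prop}
Let $f:A'\ra A$ be a homomorphism of graded algebras, and assume that $ab+ba=0$ for all $a,b\in A_1$. Let $M$ be an $A$-module and $j$ an integer. If $H^j(A',M)=0$, then $H^j(A,M)=0$.
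\end{prop}

{\em Proof.} Write $u*v$ for the shuffle product, without signs, on $\bigoplus_m A_1^{\otimes m}$. We first check that $C(A)$ is closed under it. Let $u,v\in C(A)$, and multiply the letters in positions $i$ and $i+1$ of $u*v$. The terms in which both letters come from $u$ sum to zero, because $u\in C(A)$. The same holds for $v$. The other terms cancel in pairs, because $ab+ba=0$.

Now consider
$$D=C(A)\otimes C(A')\otimes M,$$
graded by the degree in $M$. Let $\theta_1$ remove the last letter of the first factor and let it act on $M$. Let $\theta_2$ do the same with the second factor. Each has square zero and they anticommute, so $\theta_1+\theta_2$ is a differential on $D$. Define
$$C(A)\otimes M\stackrel{\iota}{\longrightarrow}D\stackrel{\mu}{\longrightarrow}C(A)\otimes M$$
by
$$\iota(u\otimes x)=u\otimes 1\otimes x,\qquad \mu(u\otimes v\otimes x)=(u*f(v))\otimes x .$$
The map $\iota$ is a map of complexes. So is $\mu$, since the last letter of a shuffle of two words is the last letter of one of them. As $\mu\iota$ is the identity, it suffices to show that $H^j(D)=0$.

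Take a cocycle of degree $j$ in $D$, and let $m$ be the largest length occurring in its first factor. Since $\theta_1$ lowers that length, the component of length $m$ is a $\theta_2$-cocycle. By hypothesis it equals $\theta_2y$ for some $y\in C_m(A)\otimes C(A')\otimes M$. Subtracting $(\theta_1+\theta_2)y$ lowers $m$, and after finitely many steps nothing is left. This proves the proposition.

\bigskip

Together with Lemma 2, this gives a criterion for Koszulity. It is a variant of the regularity criteria of Backelin--Fr\"oberg \cite{BF} and Positselski \cite{Po1}.

\begin{cor}
Let $A'\ra A$ be as in Proposition 1. If $H^j(A',A)=0$ for all $j\geq 2$, then $A$ is Koszul.
\end{cor}

The next lemma is needed only for Theorem 2.

\begin{lem}
Let $A$ be Koszul in weights $<n$. Let $M$ be a graded $A$-bimodule concentrated in positive degrees, such that, as a left module,
$$\Tor^A_s(\Fp,M)_t=0\quad\mbox{for } s+1<t\leq n.$$
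Make $A\oplus M$ an algebra with $M^2=0$. Then the kernel of $B(A\oplus M)\ra B(A)$ has no homology in length $s$ and weight $t$ for $s<t\leq n$.
\end{lem}

{\em Proof.} The complex $B(A\oplus M)$ is the direct sum of the subcomplexes $P_r$ spanned by the words with exactly $r$ letters from $M$ and all other letters from $A_+$. We have $P_0=B(A)$, and we argue by induction on $r\geq 1$.

Filter $P_r$ by the total weight of the letters to the right of the first letter from $M$. The only term of the differential that changes this weight multiplies that first letter by its right neighbour, and it lowers the weight. So the associated graded complex is
$$B(A,M)\otimes P_{r-1},$$
with the length shifted by one to count the letter from $M$. With this shift, the first factor has only diagonal homology in weights $\leq n$, by hypothesis. It also has weight at least one, so the second factor occurs only in weights $<n$. There its homology is diagonal by induction. The K\"unneth formula finishes the proof.

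\section{Review of logarithmic forms}

Let $R$ be an integral domain of characteristic $p$ with a $p$-basis $(x_i)$ consisting of units. Thus the monomials $x^{\alpha}$, where $0\leq\alpha_i<p$ and almost all $\alpha_i$ are zero, form a basis of $R$ over $R^p$. Every field of characteristic $p$ has such a $p$-basis, possibly infinite.

Let $\Om$ be the De Rham algebra of $R$ over $\Fp$, and $Z\subset\Om$ the subalgebra of closed forms. Let $\La\subset Z$ be the exterior algebra over $\Fp$ on the forms $\dlog x_i$. Then
\begin{equation}
\Om=R\otimes\La=\bigoplus_{\alpha}R^px^{\alpha}\otimes\La .
\end{equation}
On the summand of index $\alpha$, the exterior derivative is multiplication by
$$\xi_{\alpha}=\sum_i\alpha_i\dlog x_i\in\La_1 .$$
If $\alpha\neq 0$, the annihilator of $\xi_{\alpha}$ in $\La$ is $\xi_{\alpha}\La$. Hence
\begin{equation}
Z=(R^p\otimes\La)\oplus\bigoplus_{\alpha\neq 0}R^px^{\alpha}\otimes\xi_{\alpha}\La ,
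\end{equation}
and the second summand is the ideal of exact forms. This is the usual computation behind the Cartier isomorphism (\cite{Ka}, Section 7). The Cartier operator $\mathcal{C}:Z\ra\Om$ is the algebra homomorphism that kills exact forms and sends $r^p\otimes\omega$ to $r\otimes\omega$ for $r\in R$, $\omega\in\La$. It does not depend on the $p$-basis.

Let $\nu$, $I$ and $N$ be the kernel, image and cokernel of $1-\mathcal{C}:Z\ra\Om$. Then $\nu$ is a graded algebra containing $\La$, and its elements of degree one anticommute. Since $\mathcal{C}$ is multiplicative and fixes $\nu$, the sequences
\begin{equation}
0\ra\nu\ra Z\ra I\ra 0,\qquad 0\ra I\ra\Om\ra N\ra 0
\end{equation}
are exact sequences of $\nu$-modules. Put $\wp(r)=r^p-r$. For $\omega\in\nu$ we have
$$(1-\mathcal{C})(r^p\omega)=\wp(r)\omega .$$
By (1), the module $N$ is generated by $N_0=R/\wp R$.

When $R=F$ is a field, the theorem of Bloch, Gabber and Kato (\cite{BK}, Theorem 2.1) says that
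$$\{a_1,\ldots,a_n\}\mapsto\dlog a_1\wedge\cdots\wedge\dlog a_n$$
is an isomorphism of graded algebras $k(F)\simeq\nu$.

For the rest of this section, let $A$ be a graded algebra whose elements of degree one anticommute, with homomorphisms $\La\ra A\ra\nu$ whose composite is the inclusion. The two cases we use are $A=\nu$ and $A=\La(\nu_1)$.

\begin{prop}
We have
$$H^j(A,\Om)=0\ \ (j\geq 1),\qquad H^j(A,Z)=0\ \ (j\geq 2),\qquad H^j(A,\Om/Z)=0\ \ (j\geq 1).$$
\end{prop}

{\em Proof.} The third assertion follows from the first two. For those we may take $A=\La$, by Proposition 1. As $\La$ is Koszul, Lemma 1(i) identifies $H^j(\La,M)_t$ with $\Tor^{\La}_{t-j}(\Fp,M)_t$. For a free module generated in degree zero this vanishes unless $j=0$. For a nonzero $\xi\in\La_1$, the module $\xi\La$ has the free resolution
$$\cdots\stackrel{\xi}{\longrightarrow}\La\stackrel{\xi}{\longrightarrow}\La\stackrel{\xi}{\longrightarrow}\xi\La\ra 0,$$
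whose $s$-th term is generated in degree $s+1$. So $H^j(\La,\xi\La)=0$ unless $j=1$. Now apply the decompositions (1) and (2), which are decompositions of $\La$-modules.

\begin{prop}
For $j\geq 3$ there are weight-preserving isomorphisms
$$H^j(A,\nu)\simeq H^{j-2}(A,N).$$
The group $H^2(A,\nu)$ is a quotient of the cokernel of $H^0(A,\Om)\ra H^0(A,N)$.
\end{prop}

{\em Proof.} Use Proposition 2 in the long exact sequences of (3). The connecting map $H^{j-1}(A,I)\ra H^j(A,\nu)$ is surjective for $j=2$ and bijective for $j\geq 3$. The connecting map $H^{j-2}(A,N)\ra H^{j-1}(A,I)$ is bijective for $j\geq 3$. For $j=2$ it is surjective, and its kernel is the image of $H^0(A,\Om)$.

\section{Fields of characteristic $p$: proof of Theorem 1}

We identify $k(F)$ with $\nu$, and put $W=\nu_1$ and $E=\La(W)$. In cases (a) and (b) we shall prove that
\begin{equation}
H^j(E,\nu)=0\quad\mbox{for all } j\geq 2 .
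\end{equation}
This gives both assertions of the theorem. Indeed, $\nu$ is then Koszul by Corollary 3. Also, the sequence $0\ra J\ra E\ra\nu\ra 0$ shows that $H^j(E,J)=0$ for $j\geq 3$, while $H^j(E,J)=0$ for $j<2$ because $J_0=J_1=0$. By Lemma 1(i), this is the required vanishing of $\Tor^E(\Fp,J)$.

\medskip
{\em Case {\rm (a)}.} By Artin--Schreier theory, $\wp F=F$. So $N=0$, and (4) follows from Proposition 3.

This argument applies to any ring $R$ as in Section 4 with $\wp R=R$. In particular, on a smooth variety over a perfect field of characteristic $p$, every stalk of the \'etale sheaf of logarithmic forms is a Koszul algebra.

\medskip
{\em Case {\rm (b)}.} If $F$ is perfect then $\nu=\Fp$, so assume that it is imperfect. Put
$$V_m=H^0(E,\Om)_m=\ker\big(\theta:\Gamma^m(W)\otimes F\ra\Gamma^{m-1}(W)\otimes\Om^1\big).$$
The map $\theta$ is $F$-linear, so $V_m$ is an $F$-subspace whose formation commutes with extension of scalars. If $F'/F$ is a field extension and $r\in V_1\otimes_FF'$, then
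$$\theta(r^{\otimes m})=r^{\otimes(m-1)}\otimes\theta(r)=0,$$
and hence $r^{\otimes m}\in V_m\otimes_FF'$.

\begin{lem}
Let $\lambda$ be a nonzero $\Fp$-linear form on $\Gamma^m(W)$. Then its $F$-linear extension does not vanish on $V_m$.
\end{lem}

{\em Proof.} The case $m=0$ is clear. Otherwise choose a finite-dimensional subspace $W_0\subset W$ such that $\lambda$ is nonzero on $\Gamma^m(W_0)$. Choose members $x_1,\ldots,x_d$ of the $p$-basis such that $W_0\subset\sum_iF\dlog x_i$. After enlarging $W_0$, we may assume that it has a basis
$$\dlog x_1,\ldots,\dlog x_d,\ w_1,\ldots,w_h,\qquad w_l=\sum_{i=1}^d a_{li}\dlog x_i .$$
The set $W_0$ is finite and $F^p$ is infinite. We can therefore choose nonzero $c_1,\ldots,c_d\in F^p$, one after the other, so that the forms
$$\eta_i=\dlog(x_i+c_i)=\frac{x_i}{x_i+c_i}\dlog x_i$$
are $\Fp$-linearly independent modulo $W_0$. Let $W_1$ be spanned by $W_0$ and the $\eta_i$.

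In the basis of $\Gamma^m(W_1)$ given by orbit sums, the coordinates of $r^{\otimes m}$ are the distinct monomials of degree $m$ in the coordinates of $r$. Thus $r\mapsto\lambda(r^{\otimes m})$ is a nonzero polynomial on $W_1$ with coefficients in $\Fp$.

Let $F'=F(t_1,\ldots,t_d,u_1,\ldots,u_h)$ be a rational function field, and put
$$s_i=\frac{t_ix_i}{x_i+c_i}+\sum_lu_la_{li},$$
$$r=\sum_lw_l\otimes u_l+\sum_i\eta_i\otimes t_i-\sum_i\dlog x_i\otimes s_i\ \in W_1\otimes F' .$$
By construction $r\in V_1\otimes_FF'$. The $p$-basis of $F$, together with the $t_i$ and $u_l$, is a $p$-basis of $F'$. For the corresponding partial derivatives,
$$\frac{\partial s_i}{\partial x_j}=\delta_{ij}\frac{t_ic_i}{(x_i+c_i)^2}+\sum_lu_l\frac{\partial a_{li}}{\partial x_j}.$$
The determinant of this matrix has a nonzero coefficient of $t_1\cdots t_d$. Hence the differentials of the $s_i$, $t_i$ and $u_l$ are linearly independent over $F'$, and these elements are algebraically independent over $\Fp$. Up to sign they are the coordinates of $r$. It follows that $\lambda(r^{\otimes m})\neq 0$, which proves the lemma.

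\begin{lem}
If $F$ is PAC, then $V_m\ra\Gamma^m(W)\otimes F/\wp F$ is surjective.
\end{lem}

{\em Proof.} For a finite-dimensional $F$-subspace $V\subset V_m$, let $T(V)$ be the smallest $\Fp$-subspace of $\Gamma^m(W)$ such that $V\subset T(V)\otimes F$. It is finite-dimensional. The $T(V)$ form a directed family, and by Lemma 4 their union is $\Gamma^m(W)$.

Given $y\in\Gamma^m(W)\otimes F$, choose $V$ with $y\in T(V)\otimes F$. Let $\lambda_1,\ldots,\lambda_n$ be a basis of the dual of $T(V)$. Regard $V$ as an affine space over $F$, and define $Y\subset V\times{\bf A}^n$ by the equations
$$g_i^p-g_i=\lambda_i(y)-\lambda_i(v),\qquad i=1,\ldots,n.$$
This is an \'etale $(\Z/p)^n$-cover of $V$. By the minimality of $T(V)$, every nontrivial $\Fp$-linear combination of the right hand sides is a polynomial of degree exactly one on $V$. Such a polynomial is not of the form $g^p-g$ in the function field of $V$ over an algebraic closure of $F$. By Artin--Schreier theory, $Y$ is geometrically integral. It therefore has an $F$-point $(v,g)$, and then $y-v\in T(V)\otimes\wp F$. This proves the lemma.

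\bigskip

Since $\theta:W\otimes F\ra\Om^1$ is surjective with kernel $V_1$, the case $m=1$ of Lemma 5 gives
$$\Om^1=\theta(W\otimes\wp F)\subset I .$$
So $N_1=0$. As $N$ is generated by $N_0$ over $\La$, we get $N_j=0$ for all $j\geq 1$. Thus $H^j(E,N)=0$ for $j\geq 1$, and
$$H^0(E,N)_m=\Gamma^m(W)\otimes F/\wp F .$$
Lemma 5 now says that $H^0(E,\Om)\ra H^0(E,N)$ is surjective. Proposition 3 gives (4).

\medskip
{\em Case {\rm (c)}.} If $[F:F^2]\leq 2$, then $\nu_j=0$ for $j\geq 2$ and Lemma 2 applies. Otherwise let $x,y$ be a $2$-basis, so that $\nu_j=0$ for $j\geq 3$. Put
$$W'=\nu_1\cap F\dlog x .$$
Products of elements of $W'$ vanish, so $A'={\bf F}_2\oplus W'$ is a subalgebra of $\nu$ with $C_m(A')=(W')^{\otimes m}$. Consequently $H^2(A',\nu)=0$ as soon as $\nu_2=W'\cdot\nu_1$, and then Corollary 3 applies.

The equality $\nu_2=W'\cdot\nu_1$ is a case of Kato's factorization of logarithmic forms \cite{K1}, and we verify it directly. Let $f\dlog x\wedge\dlog y$ be a nonzero element of $\nu_2$. Write
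$$f=g+hy,\qquad g=f_0+f_1x,\qquad h\in F^2(x),\quad f_0,f_1\in F^2 .$$
Invariance under $\mathcal{C}$ means that $f_0=f^2$. In particular $g\neq 0$. Put
$$w=f^2/g=(f^2/g^2)(f_0+f_1x).$$
Then $w\in F^2(x)$, and its constant term is $f^4/g^2=w^2$. So $w\dlog x$ is closed and fixed by $\mathcal{C}$, that is, it lies in $W'$. The coefficient of $\dlog y$ in $\dlog(f/y)$ is $g/f$. Hence
$$w\dlog x\wedge\dlog(f/y)=f\dlog x\wedge\dlog y .$$
This completes the proof of Theorem 1.

\bigskip

{\em Proof of Corollary 1.} By a theorem of Izhboldin \cite{Iz}, the groups $K^M_n(F)$ have no $p$-torsion. So $K^M_*(F)/p^r$ is flat over $\Z/p^r$, and so are the terms of its bar complex. The filtration of that complex by powers of $p$ has $r$ graded pieces, each isomorphic to $B(k(F))$. These have only diagonal homology, by Theorem 1.

\section{Comparison with Galois cohomology: proof of Theorem 2}

Let $K$ be as in Theorem 2, with valuation ring $\mathcal{O}$, uniformizer $\pi$ and primitive $p$-th root of unity $\zeta$. Let $e'$ be the valuation of $(\zeta-1)^p$. The symbols $\Om$, $Z$, $\nu$ and $N$ refer to the residue field $F$. For a module $Q$, let $Q[-1]$ be the module with $Q[-1]_j=Q_{j-1}$.

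Put $U^0=k(K)$. For $m\geq 1$, let $U^m$ be the ideal of $k(K)$ generated by the classes of the elements of $1+\pi^m\mathcal{O}$. Put $\gr^m=U^m/U^{m+1}$. We use the following results of Kato \cite{K2} and Bloch--Kato (\cite{BK}, Sections 4 and 5, in particular Theorem 5.12).

\begin{enumerate}
\item[(A)] The Galois symbol and the choice of $\zeta$ give an isomorphism of algebras $k(K)\simeq H^*(K,\Fp)$.

\item[(B)] $U^mU^{m'}\subset U^{m+m'}$, and $U^m=0$ for $m>e'$.

\item[(C)] The algebra $\bA=\gr^0$ is $\nu\oplus\xi\nu$, the graded tensor product of $\nu$ with an exterior algebra on the class $\xi$ of $\pi$.

\item[(D)] For $0<m<e'$ and $p\nmid m$, there is an isomorphism of $\nu$-modules
$$\gr^m\simeq\Om[-1].$$

\item[(E)] For $0<m\leq e'$ and $p\mid m$, there is an isomorphism of $\bA$-modules
$$\gr^m\simeq\bA\otimes_{\nu}Q[-1],$$
where $Q=\Om/Z$ if $m<e'$, and $Q=N$ if $m=e'$.
\end{enumerate}

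The isomorphisms in (D) and (E) are induced by
$$a\dlog b_1\wedge\cdots\wedge\dlog b_q\ \mapsto\ \{\tilde b_1,\ldots,\tilde b_q,1+\pi^m\tilde a\},$$
where a tilde denotes a lifting to $\mathcal{O}$, and where $\pi^m$ is replaced by $(\zeta-1)^p$ when $m=e'$. In the references, (E) is written in degree $q$ as $Q_{q-1}\oplus Q_{q-2}$, the second summand being obtained by multiplying by the class of $\pi$. The module structures stated above are read off from these formulas.

Fix $n\geq 1$, and assume for the next two statements that $\nu$ is Koszul in weights $<n$. By (C) and the K\"unneth formula,
$$\Tor^{\bA}_s(\Fp,\Fp)_t\simeq\bigoplus_{i\geq 0}\Tor^{\nu}_{s-i}(\Fp,\Fp)_{t-i}.$$
So $\bA$ is Koszul in weights $<n$, and
\begin{equation}
\Tor^{\bA}_s(\Fp,\Fp)_n\simeq\Tor^{\nu}_s(\Fp,\Fp)_n\quad\mbox{for } s<n .
\end{equation}

\begin{lem}
For $m\geq 1$ and $s+1<t\leq n$, we have $\Tor_s^{\bA}(\Fp,\gr^m)_t=0$.
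\end{lem}

{\em Proof.} In case (D), Proposition 2 gives $H^j(\nu,\gr^m)=0$ for $j\geq 2$. By Proposition 1, applied to $\nu\ra\bA$, the same holds for $H^j(\bA,\gr^m)$. The module $\gr^m$ vanishes in degree zero, so Lemma 1(i) applies with $c=1$ and gives the assertion.

In case (E), since $\bA$ is free over $\nu$ and $t-1<n$, Lemma 1(i) gives
$$\Tor_s^{\bA}(\Fp,\gr^m)_t\simeq\Tor_s^{\nu}(\Fp,Q)_{t-1}\simeq H^j(\nu,Q)_{t-1},\qquad j=t-1-s\geq 1 .$$
For $Q=\Om/Z$ this vanishes by Proposition 2. For $Q=N$ it is isomorphic to $H^{j+2}(\nu,\nu)_{t-1}$ by Proposition 3. That group is zero by Lemma 1(ii), again because $t-1<n$.

\begin{prop}
For all $s<n$,
$$\Tor_s^{k(K)}(\Fp,\Fp)_n\simeq\Tor_s^{\nu}(\Fp,\Fp)_n .$$
\end{prop}

{\em Proof.} Let $\Phi^w\subset B(k(K))$ be spanned by the words $[a_1|\cdots|a_s]$ with
$$a_i\in U^{m_i},\qquad m_1^2+\cdots+m_s^2\geq w .$$
We have $(m+m')^2\geq m^2+m'^2$, with equality only when $mm'=0$. By (B), the $\Phi^w$ are therefore subcomplexes, and the filtration is finite in each weight. In the associated graded complex, the product of two letters with $m,m'\geq 1$ is zero. In other words,
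$$\gr_{\Phi}B(k(K))=B(\bA\oplus M),\qquad M=\bigoplus_{m\geq 1}\gr^m,\quad M^2=0 .$$
Moreover $\Phi^1$ is the kernel of $B(k(K))\ra B(\bA)$, and $\gr_{\Phi}\Phi^1$ is the kernel of $B(\bA\oplus M)\ra B(\bA)$.

By Lemmas 3 and 6, the weight $n$ part of $\Phi^1$ has no homology in length $<n$. The long exact sequence of
$$0\ra\Phi^1\ra B(k(K))\ra B(\bA)\ra 0$$
then gives
$$\Tor_s^{k(K)}(\Fp,\Fp)_n\simeq\Tor_s^{\bA}(\Fp,\Fp)_n\quad\mbox{for } s<n .$$
Combining this with (5) proves the proposition.

\bigskip

If $\nu$ is Koszul, Proposition 4 applies for every $n$ and shows that $k(K)$ is Koszul. If $k(K)$ is Koszul, it shows by induction on $n$ that $\nu$ is Koszul in every weight. In view of (A), this proves Theorem 2.

\bigskip

{\em Proof of Corollary 2.} The first assertion combines Theorems 1 and 2. The group $I_v$ is the absolute Galois group of the strict henselization of $L$ at $v$, a henselian discretely valued field with separably closed residue field. If the residue characteristic is $p$, then $L$ has characteristic zero, because it contains a primitive $p$-th root of unity, and case (a) applies. Otherwise $I_v$ is an extension of $\Z_p$ by a group of order prime to $p$. Its cohomology is then an exterior algebra on one generator, which is Koszul.

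\end{document}
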